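\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Ex{{\mathbf{E}}}
\newcommand\M{{\operatorname{M}}}
\newcommand\eps{{\varepsilon}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\red{{\operatorname{red}}}
\newcommand\blue{{\operatorname{blue}}}
\newcommand\Cone{{\mathcal C}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[The number of exceptional light rays]{The number of exceptional light rays in the bilinear $L^2$ Strichartz estimate for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
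Tao showed that the bilinear $L^2$ estimate for transverse waves in $\R^{1+n}$ improves by a factor $\delta$ outside the unit neighbourhoods of $O(\delta^{-O(1)})$ light rays, which depend only on the wave of lower frequency. We study how many rays are needed. The answer is $\delta^{-6}$ up to constants when $n=2$, and $\delta^{-4+o(1)}$ when $n=3$. These exponents equal the Strichartz exponent $2+\frac4{n-1}$, as the Knapp example predicts. We show that this prediction is false in all sufficiently high dimensions, where the optimal exponent is $2+\frac{8+o(1)}n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $n\geq2$ and write $e(\theta):=e^{2\pi i\theta}$. In the terminology of \cite{tao:inverse}, \emph{red waves} $\phi$ and \emph{blue waves} $\psi$ are solutions of the wave equation of the form
$$\phi(t,x)=\int f(\xi)e(x\cdot\xi+t|\xi|)\,d\xi,\qquad \psi(t,x)=\int g(\xi)e(x\cdot\xi-t|\xi|)\,d\xi,$$
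where $f,g\in L^2(\R^n)$ are supported in the sector $\angle(\xi,e_1)\leq\pi/8$. Their \emph{masses} are $\M(\phi):=\|f\|_2^2$ and $\M(\psi):=\|g\|_2^2$. A wave has \emph{frequency $2^k$} if $2^k\leq|\xi|\leq2^{k+1}$ on its frequency support. When $\phi$ has frequency $1$ and $\psi$ has frequency $2^k\geq1$, one has the classical estimate
\begin{equation}\label{l2}
\|\phi\psi\|_{L^2(\R^{1+n})}\lesssim\M(\phi)^{1/2}\M(\psi)^{1/2}.
\end{equation}
Here $A\lesssim B$ means $A\leq CB$, with $C$ depending on $n$ and on any parameter $\eps>0$ present.

A \emph{blue line} is a line $\{(t,x_0+t\omega):t\in\R\}$ with $\omega\in S^{n-1}$ and $\angle(\omega,e_1)\leq\pi/8$. The corresponding \emph{tube} is $\{(t,x):|x-x_0-t\omega|\leq1\}$. Let $N_n(\delta)$ be the least $N$ with the following property: for each red wave $\phi$ of frequency $1$ there are at most $N$ tubes, on whose common complement $\Omega$ one has
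\begin{equation}\label{goal}
\|\phi\psi\|_{L^2(\Omega)}\leq\delta\,\M(\phi)^{1/2}\M(\psi)^{1/2}
\end{equation}
for every $k\geq0$ and every blue wave $\psi$ of frequency $2^k$. The main theorem of \cite{tao:inverse} then reads as follows.

\begin{theorem}[Profile decomposition]\label{old}\cite{tao:inverse}
For $0<\delta<1$ one has $N_n(\delta)\lesssim\delta^{-O(1)}$.
\end{theorem}

The case $n=2$ is used in Tao's work on wave maps \cite{tao:maps}. The exponent is left unspecified in \cite{tao:inverse}, and we know of no later work that determines it. Our subject is the optimal exponent
$$\kappa_n:=\limsup_{\delta\to0}\frac{\log N_n(\delta)}{\log(1/\delta)}.$$

\subsection{The equal-frequency case}

Two candidates for $\kappa_n$ are visible when $k=0$. The first comes from a Knapp example. Let $f=g$ be the $L^2$-normalised indicator of the set $|\xi_1-\frac32|\leq c/R$, $|\xi_2|,\dots,|\xi_n|\leq cR^{-1/2}$, with $c$ small. Then $|\phi|,|\psi|\gtrsim R^{-(n+1)/4}$ on a box of dimensions $R\times R\times R^{1/2}\times\dots\times R^{1/2}$. A tube meets this box in volume $O(R)$, so $\gtrsim R^{(n+1)/2}$ tubes are needed to cover half of it. If half remains, then $\|\phi\psi\|_{L^2(\Omega)}\gtrsim R^{-(n-1)/4}$. Hence, for small $\delta$,
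\begin{equation}\label{knapp}
N_n(\delta)\gtrsim\delta^{-\frac{2(n+1)}{n-1}}.
\end{equation}

The second comes from the bilinear $L^{(n+3)/(n+1)}$ estimate of Wolff \cite{wolff} and Tao \cite{tao:cone}. For a fixed pair of waves of frequency $1$, it gives \eqref{goal} outside $O(\delta^{-2(n+3)/(n-1)})$ unit cubes. This argument does not bound $N_n(\delta)$, since the cubes depend on $\psi$, and since the sharp constants in the bilinear $L^p$ estimates grow like $2^{k(1/p-1/2)}$; see \cite{tao:cone}, \cite{candy}. Moreover, tubes cover the Knapp box much more efficiently than cubes do, which makes it natural to guess that \eqref{knapp} is sharp.

\subsection{Main results}

The guess is correct in the plane, and gives the correct exponent in three dimensions.

\begin{theorem}[Sharp profile decomposition]\label{main}
Let $\delta>0$ be sufficiently small.
\begin{itemize}
\item[(i)] One has $N_2(\delta)\sim\delta^{-6}$.
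\item[(ii)] For $n\geq3$ and $\eps>0$ one has $N_n(\delta)\lesssim\delta^{-4-\eps}$. In particular $\kappa_3=4$.
\item[(iii)] For all $n\geq2$ one has $N_n(\delta)\lesssim\delta^{-\frac{2(n+3)}{n-1}}$.
\end{itemize}
\end{theorem}

Thus $2+\frac4{n-1}\leq\kappa_n\leq2+\frac8{n-1}$. In high dimensions it is the upper bound that is asymptotically sharp.

\begin{theorem}[High dimensions]\label{high}
One has $n(\kappa_n-2)\to8$ as $n\to\infty$. In particular $\kappa_n>\frac{2(n+1)}{n-1}$ for all sufficiently large $n$.
\end{theorem}

We do not know whether the $\eps$ can be removed when $n=3$, and we do not determine $\kappa_n$ for any individual $n\geq4$.

The difficulty is that a weighted $L^2$ norm of $\psi$ need not be controlled by the integrals of the weight over tubes. Such control was predicted by the Mizohata--Takeuchi conjecture, which Cairo disproved \cite{cairo}. Power losses were then found by Cairo and Zhang \cite{cz} on perturbed surfaces and, with a small exponent, by Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{six} on all smooth curved surfaces. We therefore have to use the special structure of the weight $|\phi|^2$.

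Section \ref{weights} proves Theorem \ref{main}(iii), using the energy estimates on cones of opposite colour from \cite{tao:cone}. Section \ref{strips} proves a substitute for the Mizohata--Takeuchi estimate in terms of coverings of the weight by red wave packets. Section \ref{remove} constructs such coverings and proves parts (i) and (ii). It uses the angular decomposition of \cite{tvv}, decoupling \cite{bd} in the weighted form introduced by Carbery, Iliopoulou and Wang \cite{ciw}, and a trilinear estimate modelled on \cite{bct}, \cite{guth}.

Section \ref{counter} proves Theorem \ref{high}. The device of amplifying an example by tensor powers and projecting it through a number field of bounded root discriminant appears in \cite{bssz}, and was applied to weighted estimates in \cite{six}. We need a nearly maximal loss rather than a small power, and obtain it from a different initial example.

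Throughout, $\langle x\rangle:=(1+|x|^2)^{1/2}$, the exponent $M$ is arbitrarily large, and $c:=1/100$. Spacetime points are written $z=(t,x)$, and $Q_z:=z+[0,1)^{1+n}$. We fix a Schwartz function $\eta$ with $|\eta|\geq1$ on $Q_0$ and Fourier support in the ball of radius $c$. For a box $q$ we let $\eta_q$ be the affinely rescaled copy adapted to $q$.

\section{Weighted estimates and their consequences}\label{weights}

Let $\Cone_\blue$ and $\Cone_\red$ be the double cones consisting of the points $t(1,\omega)$ and $t(1,-\omega)$ respectively, where $t\in\R$, $\omega\in S^{n-1}$ and $\angle(\omega,e_1)\leq\pi/4$. Time reflection exchanges the two colours.

If $|\nu|\leq1$ and $\angle(\nu,e_1)\leq\pi/4$, then $1+\omega\cdot\nu\geq1$ for all these $\omega$. Consequently
\begin{equation}\label{trans}
\dist(z,\Cone_\blue)\gtrsim|z|\quad\text{whenever }t+x\cdot\nu=0.
\end{equation}
This applies to the difference of two points $(|x|,-x)$, $(|x'|,-x')$ in one half of $\Cone_\red$, with $\nu=(x+x')/(|x|+|x'|)$. In particular, a line parallel to a generator of one cone comes within distance $d$ of a translate of the other cone only during two time intervals of length $O(d)$.

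A \emph{weight} is a function $V:\Z^{1+n}\to[0,\infty)$. We put
$$X(V):=\sup_{T\text{ a tube}}\ \sum_{z\in T}V(z),\qquad\Gamma_\blue(V):=\sup_{z_0\in\R^{1+n}}\ \sum_{\dist(z,z_0+\Cone_\blue)\leq1}V(z),$$
and define $\Gamma_\red$ likewise. Note that $X(V)\lesssim\Gamma_\blue(V)$. By repeatedly deleting a tube whose remaining weight exceeds $\|V\|_1/N$, one finds at most $N$ tubes whose complement $Z$ obeys
\begin{equation}\label{greedy}
X(V1_Z)\leq\|V\|_1/N.
\end{equation}

Call a blue wave \emph{narrow} if its frequency support lies in $\{|\xi|\geq1\}$ and has diameter at most $c$, and set
$$[V]:=\sup\Big\{\sum_zV(z)|\psi(z)|^2:\ \psi\text{ narrow},\ \M(\psi)\leq1\Big\}.$$
Any blue wave $\psi$ of frequency $2^k\geq1$ splits into narrow pieces along a grid in frequency space, and these remain almost orthogonal after multiplication by $\eta_{Q_z}$. Translates of narrow waves are narrow, so
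\begin{equation}\label{narrow}
\sum_zV(z)\|\eta_{Q_z}\psi\|_2^2\lesssim[V]\,\M(\psi).
\end{equation}

For a symbol $a(\xi)\geq0$, let $[V]_a$ be the best constant in
$$\sum_zV(z)\Big|\int e(x\cdot\xi-t|\xi|)a(\xi)g(\xi)\,d\xi\Big|^2\leq[V]_a\int a|g|^2.$$
It is monotone in $a$, and monotone and subadditive in $V$. By $TT^*$ it is the norm of the positive operator $V^{1/2}K_aV^{1/2}$ on $\ell^2$, where $K_a$ is convolution with
$$K_a(z):=\int e(x\cdot\xi-t|\xi|)a(\xi)\,d\xi.$$
Schur's test bounds this norm by $\sup_{z:V(z)>0}\sum_{z'}|K_a(z-z')|V(z')$.

For $\mu,\rho\geq1$, we say that $a(\xi)=\beta(|\xi|)\alpha(\xi/|\xi|)$ has \emph{type $(\mu,\rho)$} if the following hold. The function $\beta$ has bounded derivatives and is supported in an interval of length $O(1)$ on which $r\sim\mu$. The function $\alpha$ obeys $|\nabla^j\alpha|\lesssim_j(\mu\rho^{1/2})^j$ for $j\geq0$. It is supported where $\angle(\omega,e_1)\leq\pi/6$, and within $O(1/\mu)$ of some $\omega_0$ with $\angle(\omega_0,e_1)\leq\pi/8$.

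\begin{lemma}[Kernel bound]\label{kernel}
Let $a$ have type $(\mu,\rho)$. If $|t|\geq\mu\rho$, or if $\rho=1$, then
$$|K_a(z)|\lesssim\langle t/\mu\rangle^{-(n-1)/2}\langle\dist(z,\Cone_\blue)\rangle^{-M}.$$
\end{lemma}

\begin{proof}
When $\rho=1$ and $|t|\leq\mu$, integration by parts gives
\begin{equation}\label{short}
|K_a(z)|\lesssim\langle x-t\omega_0\rangle^{-M}.
\end{equation}
By symmetry it remains to treat $t\geq\mu\rho$. Write $\xi=r\omega$. For $|x|\leq t/2$, integrate by parts in $r$. Otherwise $\alpha$ varies only at scales $\gtrsim(\mu|x|)^{-1/2}$, and stationary phase gives
$$\int_{S^{n-1}}e(rx\cdot\omega)\alpha(\omega)\,d\omega=\sum_\pm e(\pm r|x|)A_\pm(r),\qquad|\partial_r^jA_\pm|\lesssim_j(\mu|x|)^{-\frac{n-1}2}.$$
Indeed, at distance $2^l(\mu|x|)^{-1/2}$ from $\pm x/|x|$, each angular integration by parts gains $2^{-l}$, while each $\partial_r$ costs $O(4^l)$. If $\angle(x,e_1)>\pi/4$, then $A_+$ and its derivatives decay rapidly in $\mu|x|$. Integration by parts in $r$ now gives the claim.
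\end{proof}

We record three consequences. First, \eqref{trans} and Schur's test give, for $a$ of type $(\mu,1)$,
\begin{equation}\label{flux0}
[1_Y]_a\lesssim1
\end{equation}
whenever $Y$ lies within $O(1)$ of a translate of $\Cone_\red$, or of a hyperplane $t+x\cdot\omega=\text{const}$ with $|\omega|=1$ and $\angle(\omega,e_1)\leq\pi/4$. For a red wave $\phi$ with frequencies $|\xi|\sim1$, put
$$w_\phi(z):=\sup_{Q_z}|\phi|^2\lesssim\int|\phi(z+z')|^2\langle z'\rangle^{-M}\,dz'.$$
Then \eqref{flux0} and its time reflection give
\begin{equation}\label{flux}
\Gamma_\blue(w_\phi)\lesssim\M(\phi),\qquad\Gamma_\red(|\psi|^2)\lesssim\M(\psi)\quad(\psi\text{ narrow}).
\end{equation}

Second, let $a$ have type $(\mu,\rho)$, let $R\geq\rho$, and partition the time axis into intervals $I$ of length $\mu R$. Applying Cauchy--Schwarz to adjacent intervals and Schur's test to the rest of the kernel, we obtain the operator inequality
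\begin{equation}\label{nearfar}
V^{1/2}K_aV^{1/2}\leq3\sum_I1_IV^{1/2}K_aV^{1/2}1_I+CR^{-\frac{n-1}2}\Gamma_\blue(V).
\end{equation}
The same argument applies to weights on $\R^{1+n}$, with integrals in place of sums.

Third, subdividing each $I$ into intervals of length at most $\mu$ and using \eqref{short}, we deduce
\begin{align}
[V]&\lesssim R\,X(V)+R^{-\frac{n-1}2}\Gamma_\blue(V),\label{crude}\\
\sum_zVw_\phi&\lesssim\big(R\|V\|_\infty+R^{-\frac{n-1}2}\Gamma_\red(V)\big)\M(\phi)\label{crudered}
\end{align}
for all $R\geq1$.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Normalise $\M(\phi)=1$, and put $w:=w_\phi$ and $\lambda:=R^{-(n-1)/2}$. We select narrow waves $\psi_1,\psi_2,\dots$ of mass at most $1$; note that $|\psi_i|\leq1$. After $J$ selections, let
$$F_J:=\sum_{i\leq J}|\psi_i|^2,\qquad E_J:=\{z\in\Z^{1+n}:F_J(z)\geq1\}.$$
By \eqref{crudered} and \eqref{flux},
$$\sum_zw\min(F_J,2)\leq C(R+\lambda J).$$
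If $[w1_{E_J^c}]>2C\lambda$, we can choose $\psi_{J+1}$ so that the left side increases by at least $2C\lambda$. The process therefore stops at some $J\leq R/\lambda$. For $E:=E_J$ we then have
$$[w1_{E^c}]\lesssim\lambda,\qquad\|w1_E\|_1\lesssim R.$$
By \eqref{greedy}, there are $O(R^2/\lambda)$ tubes whose complement $Z$ obeys $X(w1_{E\cap Z})\leq\lambda/R$. Now \eqref{crude} and \eqref{flux} give $[w1_Z]\lesssim\lambda$. The cubes $Q_z$ with $z\notin Z$ are covered by $O(R^2/\lambda)=O(\lambda^{-(n+3)/(n-1)})$ tubes. Taking $\lambda$ to be a small multiple of $\delta^2$ and applying \eqref{narrow} completes the proof.
\end{proof}

\section{Weights covered by red strips}\label{strips}

The factor $R$ in \eqref{crude} is too expensive for parts (i) and (ii). We replace it using the following quantity.

\begin{definition}[Strips]
Let $\rho\geq1$ and $\omega\in S^{n-1}$, with $\angle(\omega,e_1)\leq\pi/4$. A \emph{$\rho$-strip} of direction $\omega$ is a translate of
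$$\{(t,x):|t+x\cdot\omega|\leq1,\ |x+t\omega|\leq\rho^{1/2}\}.$$
Let $H_\rho(V)$ be the infimum of those $h$ for which, on the $\rho$-neighbourhood of each blue line, one has $V\leq\sum_Pc_P1_P$ for some $\rho$-strips $P$ and some $c_P\geq0$ with $\sum_Pc_P\leq h$.
\end{definition}

\begin{proposition}[Tubes and strips]\label{key}
Let $R\geq2$. Suppose that for each power of two $1\leq\rho\leq R$ there is a decomposition $V=V_1+\dots+V_\nu$ into weights with $X(V_i)H_\rho(V_i)\leq\lambda^2$. Then
$$[V]\lesssim R^\eps\nu^3(\lambda+X(V))+R^{-\frac{n-1}2}\Gamma_\blue(V).$$
\end{proposition}

\begin{proof}
Let $L$ be a large power of two depending on $\eps$. We may assume that $R$ is a power of $L$. Fix the frequency support $\Xi$ of a narrow wave, and a point $\mu\omega_0\in\Xi$ with $|\omega_0|=1$. Let $\Theta_\rho$ be a maximal $c\mu^{-1}\rho^{-1/2}$-separated set of directions of points of $\Xi$. Take a bump function $\chi$ equal to $1$ on $[-2,2]$ and supported in $[-3,3]$, and put
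$$a_{\rho,\theta}(\xi):=\chi\Big(\frac{|\xi|-\mu}c\Big)\chi\Big(\frac{\mu\rho^{1/2}}c\Big|\frac\xi{|\xi|}-\theta\Big|\Big),\qquad a_\rho:=\sum_{\theta\in\Theta_\rho}a_{\rho,\theta}.$$
Then $a_\rho$ has type $(\mu,\rho)$ and is at least $1$ on $\Xi$. Also $a_\rho\lesssim a_{\rho'}$ whenever $\rho'\leq\rho/9$. Set
$$\mathcal N(\rho):=\sup_{|I|=\mu\rho}[V1_I]_{a_\rho},$$
so that $\mathcal N(1)\lesssim X(V)$ by \eqref{short}. We shall prove
\begin{equation}\label{rec}
\mathcal N(\rho)\leq C\mathcal N(\rho/L)+C_{L,\eps}R^{O(\eps)}\nu^3(\lambda+X(V))
\end{equation}
for $\rho=L,L^2,\dots,R$, with $C$ independent of $L$ and $\eps$. Iteration and \eqref{nearfar} then give the proposition.

Split an interval of length $\mu\rho$ into $L$ equal parts. Pairs of equal or adjacent parts contribute the first term of \eqref{rec}. Let $I,I'$ be any other pair, and let $W\leq V1_I$ and $W'\leq V1_{I'}$ be weights. We claim that
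\begin{equation}\label{twoends}
\|W^{1/2}K_{a_\rho}(W')^{1/2}\|\lesssim_LX(V)+R^{O(\eps)}\big(X(W)H_\rho(W')\big)^{1/2}.
\end{equation}

Write $K_\theta:=K_{a_{\rho,\theta}}$. For $|t|\leq\mu\rho$, integration by parts gives
$$|K_\theta(z)|\lesssim\rho^{-\frac{n-1}2}\langle x\cdot\theta-t\rangle^{-M}\langle\rho^{-1/2}(x-t\theta)\rangle^{-M}.$$
The right side is a slowly varying function of $x-t\theta$ with integral $O(1)$. Schur's test thus yields
\begin{equation}\label{onecap}
[W]_{a_{\rho,\theta}}\lesssim X(W).
\end{equation}
Partition $I'\times\R^n$ into its intersections $B$ with a grid of cubes of side $\rho^{1/2}$. Let $T_{\theta,B}$ be the $R^\eps\rho^{1/2}$-neighbourhood of $B+\R(1,\theta)$. Given $F\in\ell^2$ of finite support, put $G_B:=(W')^{1/2}F1_B$. In the identity
$$K_{a_\rho}((W')^{1/2}F)=\sum_{\theta,B}K_\theta G_B$$
we may restrict each summand to $T_{\theta,B}$. Indeed, by Schur's test, the discarded tails contribute $O(\#\Theta_\rho\,R^{-M}X(V))=O(X(V))$ to \eqref{twoends}.

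Put $h_B:=[W'1_B]_{a_\rho}$ and fix $z\in I\times\R^n$. Since $\dist(I,I')\geq\mu\rho/L$, for each $B$ there are only $O_L(R^{O(\eps)})$ directions $\theta$ with $z\in T_{\theta,B}$. The sets $B$ that occur lie within $O(R^\eps\rho)$ of the blue line $z+\R(1,\omega_0)$. On their union we therefore have $W'\leq\sum c_P1_P$ with $\sum c_P\lesssim R^{O(\eps)}H_\rho(W')$, and \eqref{flux0} gives $h_B\lesssim\sum_{P\cap B\neq\emptyset}c_P$. These sets also lie within $O(R^\eps\rho^{1/2})$ of $z+\Cone_\blue$, so by transversality each strip meets $O(R^{O(\eps)})$ of them. Hence
\begin{equation}\label{count}
\sum_{\theta,B:\,z\in T_{\theta,B}}h_B\lesssim_LR^{O(\eps)}H_\rho(W').
\end{equation}
On the other hand, with $g_B(\xi):=\sum_zG_B(z)e(t|\xi|-x\cdot\xi)$, the bound \eqref{onecap} gives
$$\sum_\theta\sum_zW|K_\theta G_B|^2\lesssim X(W)\int a_\rho|g_B|^2\leq X(W)h_B\|F1_B\|_2^2.$$
Apply Cauchy--Schwarz in $(\theta,B)$ with the weights $h_B$, use \eqref{count}, and then sum the last estimate over $B$. This proves \eqref{twoends}.

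Finally, partition the lattice into sets $E_i$ on which $V_i$ is the largest summand, and put $W_i:=V1_{E_i}\leq\nu V_i$. Then $V^{1/2}=\sum_iW_i^{1/2}$. Taking a geometric mean shows that
$$\min\big(X(W_i)H_\rho(W_j),\,X(W_j)H_\rho(W_i)\big)\leq\nu^2\lambda^2.$$
For each pair $i,j$ we apply \eqref{twoends} either to the corresponding operator or to its adjoint. Summing gives \eqref{rec}.
\end{proof}

\section{Removing the exceptional rays}\label{remove}

\subsection{Two estimates for red waves}

Call a red wave \emph{standard} if its frequencies obey $1/2\leq|\xi|\leq4$ and $\angle(\xi,e_1)\leq1/20$. Call a strip \emph{standard} if its direction makes an angle at most $1/10$ with $e_1$. In this section $\rho\geq1$ is a power of two, $q$ denotes a dyadic cube of side $\rho$, and $p$ denotes a dyadic unit cube.

We use the decoupling theorem for the cone \cite[Theorem 1.2]{bd}. Put $b:=\frac{n+1}2$ and $b':=\frac{n+1}{n-1}$. Let $\tau$ range over boundedly overlapping caps of diameter $\sim1/L$, and let $F_\tau$ have Fourier support within $O(L^{-2})$ of $\{(|\xi|,\xi):|\xi|\sim1,\ \xi/|\xi|\in\tau\}$. Then
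\begin{equation}\label{dec}
\Big\|\sum_\tau F_\tau\Big\|_{2b'}^2\lesssim L^\eps\sum_\tau\|F_\tau\|_{2b'}^2.
\end{equation}
The next lemma is the conical version of an estimate in \cite{ciw}, and is a form of refined decoupling \cite{giow}; see also \cite{ortiz} for $n=2$. We include a proof for completeness.

\begin{lemma}[Weighted decoupling]\label{wdec}
Let $\phi$ be standard. Let $E$ be a set of unit cubes in $q$, at most $A$ of which meet any one standard $\rho$-strip. Then
$$\sum_{p\in E}\sup_p|\phi|^2\lesssim\rho^\eps A^{\frac2{n+1}}\rho^{-1}\|\eta_q\phi\|_2^2.$$
\end{lemma}

\begin{proof}
Let $F:=\eta_q\phi$ and let $L$ be a large power of two. Partition the directions of the frequencies of $F$ into nested caps $\tau$ of sizes $s=1,L^{-1},L^{-2},\dots$, ending with caps $\theta$ of size between $\rho^{-1/2}$ and $L\rho^{-1/2}$. Let $F_\tau$ be the corresponding Fourier restrictions of $F$. Let $\Pi_\tau$ be the centred box of dimensions $1\times s^{-1}\times\dots\times s^{-1}\times s^{-2}$ dual to the sector of the cone over $\tau$. Thus $\Pi_\tau\subset C\Pi_\theta$ for $\theta\subset\tau$. For $W\geq0$ on $\R^{1+n}$, set
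$$\|W\|_\tau:=\sup_{\theta\subset\tau}\sup_z\|W\|_{L^b(z+L^2\Pi_\theta)}.$$

Suppose that $\tau$ has children $\tau'$, and tile spacetime by translates $Q$ of $L^2\Pi_\tau$. Lorentz rescaling turns $Q$ into a cube of side $\sim L^2$ and puts the Fourier support of $F_\tau$ within $O(s^{-2}\rho^{-1})=O(L^{-2})$ of the cone. Hence H\"older's inequality and \eqref{dec} give
\begin{align*}
\int W|F_\tau|^2&\lesssim L^\eps\sum_{\tau'}\sum_Q\|W\|_{L^b(Q)}\|\eta_QF_{\tau'}\|_{2b'}^2\\
&\leq L^\eps\sum_{\tau'}\sum_{Q'}d_{Q'}\|F_{\tau'}\|_{L^{2b'}(Q')}^2,
\end{align*}
where $d_{Q'}:=\sum_Q\|W\|_{L^b(Q)}\sup_{Q'}|\eta_Q|^2$. By duality the last inner sum equals $\int W_{\tau'}|F_{\tau'}|^2$ for some $W_{\tau'}\geq0$ with $\|W_{\tau'}\|_{L^b(Q')}\leq d_{Q'}$. Minkowski's inequality and the inclusion $\Pi_\tau\subset C\Pi_\theta$ give $\|W_{\tau'}\|_{\tau'}\leq C\|W\|_\tau$, with $C$ independent of $L$.

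At the last scale, H\"older's and Bernstein's inequalities on translates of $\Pi_\theta$ give
$$\int W|F_\theta|^2\lesssim|\Pi_\theta|^{-1/b}\|W\|_\theta\|F_\theta\|_2^2\lesssim_L\rho^{-1}\|W\|_\theta\|F_\theta\|_2^2.$$
If $L$ is large, the iteration loses only $O(\rho^{\eps})$. We start it with $W:=\sum_{p\in E}\langle\dist(\cdot,p)\rangle^{-M}$, for which $\|W\|_\tau\lesssim_LA^{1/b}$ and $\sum_{p\in E}\sup_p|\phi|^2\lesssim\int W|F|^2$. Orthogonality of the $F_\theta$ finishes the proof.
\end{proof}

For a pair of standard waves $\phi_1,\phi_2$, write
\begin{equation}\label{me}
m(p):=\sup_p|\phi_1\phi_2|,\qquad\mathcal E(q):=\rho^{-1}\|\eta_q\phi_1\|_2\|\eta_q\phi_2\|_2.
\end{equation}

\begin{corollary}[Covering by strips]\label{cover}
The unit cubes of $q$ can be partitioned into classes $E_A$, indexed by the powers of two $1\leq A\leq\rho^{n+1}$, with the following properties. First,
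$$\sum_{p\in E_A}m(p)\lesssim\rho^\eps A^{\frac2{n+1}}\mathcal E(q).$$
Second, for each $A$ there are standard $\rho$-strips $P$ and numbers $c_P\geq0$ with
$$m(p)\leq\sum_{P\cap p\neq\emptyset}c_P\quad(p\in E_A),\qquad\sum_Pc_P\lesssim\rho^\eps A^{-\frac{n-1}{n+1}}\mathcal E(q).$$
\end{corollary}

\begin{proof}
Place the cubes with $m(p)\leq\rho^{-n-1}\mathcal E(q)$ in $E_1$, and give each its own strip. As $m(p)\lesssim\rho^\eps\mathcal E(q)$, the others form $O(\log2\rho)$ level sets $h/2<m(p)\leq h$, which we treat separately.

Run through the values of $A$ in decreasing order. While some standard strip meets at least $A$ unassigned cubes of the level set, assign these cubes to $E_A$ and give the strip the coefficient $h$. Let $E$ be the set of cubes assigned at stage $A$. At most $\#E/A$ strips were used, and no standard strip meets more than $2A$ cubes of $E$. Lemma \ref{wdec} and Cauchy--Schwarz give $h\,\#E\lesssim\rho^\eps A^{2/(n+1)}\mathcal E(q)$, and both claims follow.
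\end{proof}

The second estimate is a variant of the trilinear restriction theorem \cite{bct}. The local part of its proof follows Guth's argument \cite{guth}.

\begin{lemma}[Trilinear estimate]\label{tri}
Let $\phi_1,\phi_2$ be standard waves whose frequency directions are separated by $\gtrsim1$. Take $J\geq1$ lines parallel to generators of $\Cone_\blue$, and let $\mathcal Q$ be the set of cubes $q$ within $O(\rho)$ of their union. Then
$$\sum_{q\in\mathcal Q}\mathcal E(q)\lesssim(J\rho)^\eps J^{1/2}\M(\phi_1)^{1/2}\M(\phi_2)^{1/2}.$$
\end{lemma}

\begin{proof}
Since $\eta$ decays rapidly and the two waves may be translated separately, it suffices to prove the estimate with $\rho^{-1}\|\phi_1\|_{L^2(q)}\|\phi_2\|_{L^2(q)}$ in place of $\mathcal E(q)$. Let $L$ be a large power of two. At a cost $O_L(1)$ we may assume that $\rho\geq L$, that the velocities $-\xi/|\xi|$ of $\phi_i$ are within $O(1/L)$ of a unit vector $v_i$, and that the lines $x=x_\ell(t)$ have velocities within $1/L$ of a unit vector $v_3$. The points $v_1,v_2,v_3$ are separated on the sphere, so the vectors $(1,v_i)$ are uniformly linearly independent.

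We first consider the cubes in a time slab $I\times\R^n$, where $I$ is a dyadic interval of length $r=L^j\rho$. For $\sigma\geq L$ put
\begin{align*}
f_i(z,\sigma)&:=\int|\phi_i(t,x')|^2\langle(x'-x)/\sigma\rangle^{-2n}\,dx'\qquad(i=1,2),\\
f_3(z,\sigma)&:=\sum_\ell\langle(x_\ell(t)-x)/\sigma\rangle^{-2n}.
\end{align*}
These functions change by bounded factors when $x$ moves by $O(\sigma)$. They also obey
$$f_i(z+t'(1,v_i),\sigma)\sim f_i(z,\sigma)\qquad(|t'|\leq L\sigma),$$
uniformly in $L$. This is clear for $i=3$. For $i=1,2$, the multiplier $e(t'(|\xi|+v_i\cdot\xi))$, smoothly cut off to the frequency sector of $\phi_i$, has $l$-th derivatives $O(\sigma^l)$. By the Leibniz rule it is bounded on $L^2(\langle x/\sigma\rangle^{2n}dx)$, and by duality on $L^2(\langle x/\sigma\rangle^{-2n}dx)$.

Let $Q$ be a cube of side $L\sigma$ and centre $z_Q=(t_Q,x_Q)$, divided into cubes $Q'$ of side $\sigma$. Extend the vectors $(1,v_i)$ to a basis, and apply the discrete Loomis--Whitney inequality in each three-dimensional slice parallel to their span. Summing the slices by Cauchy--Schwarz gives
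\begin{align*}
\sum_{Q'}\prod_{i=1}^3f_i(z_{Q'},\sigma)^{1/2}&\leq C\prod_{i=1}^3\Big(\sigma^{-n}\int_{|x-x_Q|\leq CL\sigma}f_i((t_Q,x),\sigma)\,dx\Big)^{1/2}\\
&\leq C'\prod_{i=1}^3f_i(z_Q,L\sigma)^{1/2},
\end{align*}
with constants independent of $L$. Iterate from $\sigma=\rho$ to scale $r$. At that scale the sum over all cubes in the slab is $O((\M(\phi_1)\M(\phi_2)J)^{1/2})$. Since $f_3(z_q,\rho)\gtrsim1$ for $q\in\mathcal Q$, taking $L$ large proves the desired estimate in the slab, with $r^\eps$ in place of $(J\rho)^\eps$.

Now normalise $\M(\phi_i)=1$, and put $E:=\bigcup_{q\in\mathcal Q}q$ and $D:=J\rho^n$. By transversality, $\Gamma_\red(1_E)\lesssim D$. Choose $r=L^j\rho\sim_LD^4$. Let $S_i$ be the operator sending $g\in L^2(\R^n)$ to the restriction to $E$ of the red wave with Fourier data $a_i^{1/2}g$. Here $a_i$ is a smooth cutoff to a slightly enlarged frequency sector of $\phi_i$. Schur's test gives $\|S_i\|^2\lesssim_LD$, and \eqref{nearfar} gives
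$$\|S_i^*F\|_2^2\lesssim_L\sum_I\|S_i^*(1_IF)\|_2^2+D^{-1}\|F\|_2^2.$$
By the Hahn--Banach theorem, on $E$ we can therefore write
$$\phi_i=\sum_I1_I\phi_{i,I}+G_i,\qquad\sum_I\M(\phi_{i,I})+D\|G_i\|_2^2\lesssim_L1,$$
where the $\phi_{i,I}$ are red waves with frequencies in the support of $a_i$. The terms involving $G_1$ or $G_2$ contribute $O_L(1)$ by Cauchy--Schwarz. For the remaining term, apply the slab estimate to $\phi_{1,I},\phi_{2,I}$ and sum over $I$ by Cauchy--Schwarz.
\end{proof}

\subsection{Angular decomposition}

Let $\phi$ be a red wave of frequency $1$ and mass at most $1$. After a finite decomposition, we may assume that its frequency directions lie in a cube of small side $c_0$ in the coordinates $(\xi_2,\dots,\xi_n)/\xi_1$. Fix a small power of two $s_0$. For dyadic $s_0\leq s\leq1/2$, divide this cube into subcubes of side $c_0s$. As in \cite{tvv},
\begin{equation}\label{whitney}
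|\phi|^2\leq w_*+\sum_{s_0\leq s\leq1/2}w_s,\qquad w_s:=\sum_{\tau=(\tau_1,\tau_2)}|\phi_{\tau_1}\phi_{\tau_2}|.
\end{equation}
The last sum is over pairs of subcubes at scale $s$ which do not touch, but whose parents touch or coincide. The function $w_*$ is the corresponding sum over touching or equal subcubes at scale $s_0$.

Fix $s$. For each pair $\tau$ that contributes, choose a frequency direction $\omega_\tau$ of $\phi_{\tau_1}$. In the coordinates $u=t+x_1$, $v=t-x_1$, $y=(x_2,\dots,x_n)$, let $\Lambda_\tau$ be the boost $(u,v,y)\mapsto(su,v/s,y)$, followed by a spatial rotation taking $e_1$ to $\omega_\tau$. If $c_0$ is small, the waves
$$\phi_{\tau,i}(z):=s^{-\frac{n-1}2}\phi_{\tau_i}(s^{-1}\Lambda_\tau z)\qquad(i=1,2)$$
are standard, their directions are separated by $\gtrsim1$, and
\begin{equation}\label{bessel}
\sum_\tau\M(\phi_{\tau,1})^{1/2}\M(\phi_{\tau,2})^{1/2}\lesssim1.
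\end{equation}
Define $m_\tau$ and $\mathcal E_\tau$ from these waves by \eqref{me}, and introduce the weight
\begin{equation}\label{Vdef}
V_s(z):=\sum_\tau\ \sum_{p:\,\Lambda_\tau p\cap Q_z\neq\emptyset}m_\tau(p).
\end{equation}

For every $Z\subset\Z^{1+n}$ and every blue wave $\psi$ of frequency $2^k\geq1$, we have
\begin{equation}\label{reduce}
\sum_{z\in Z}\int_{s^{-1}Q_z}w_s|\psi|^2\lesssim s^{n-1}[V_s1_Z]\,\M(\psi).
\end{equation}
To see this, let $Q=s^{-1}Q_z$. The Fourier support of $\eta_Q\psi$ meets each line parallel to $(1,\omega_\tau)$ in length $O(s)$. The box $s^{-1}\Lambda_\tau p$ lies in a slab of thickness $O(1)$ normal to this vector. By Cauchy--Schwarz and Plancherel,
$$\int_{Q\cap s^{-1}\Lambda_\tau p}|\psi|^2\lesssim s\|\eta_Q\psi\|_2^2=\|\eta_{Q_z}\psi_s\|_2^2,$$
where $\psi_s:=s^{-n/2}\psi(\cdot/s)$ has the same mass as $\psi$. Multiply by $s^{n-1}m_\tau(p)$, sum, and apply \eqref{narrow}.

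We need three geometric facts about $\Lambda=\Lambda_\tau$.
\begin{itemize}
\item[(a)] \emph{One has $\Lambda^{-1}\Cone_\blue\subset\Cone_\blue$. If $\ell$ is parallel to a generator of $\Cone_\blue$, then $\dist(\Lambda^{-1}z,\Lambda^{-1}\ell)\lesssim\dist(z,\ell)$.} Indeed, an angle $\alpha\leq3\pi/8$ with $\omega_\tau$ becomes an angle $\alpha'$ with $e_1$, where $\tan\frac{\alpha'}2=s\tan\frac\alpha2\leq\tan\frac\pi8$. For the second claim, undo the rotation and compare $z$ with the point of $\ell$ having the same $u$ coordinate.
\item[(b)] \emph{The set $\Lambda p$ lies within $O(1)$ of a segment of length $O(1/s)$ parallel to $(1,-\omega_\tau)$.}
\item[(c)] \emph{If $P$ is a standard $\rho$-strip, then the function
$$z\mapsto\#\{p:p\cap P\neq\emptyset,\ \Lambda p\cap Q_z\neq\emptyset\}$$
is at most a sum of $O(1)$ indicators of $\rho$-strips.} It is bounded because $\Lambda^{-1}Q_z$ lies within $O(1)$ of a line parallel to the $u$ axis, which is transverse to the central null hyperplane of $P$. Next, a point within $O(1)$ of $P$ can be moved to this hyperplane by a displacement $O(1)$ along the $u$ axis, and to the central line of $P$ by a displacement $O(\rho^{1/2})$ with $v=0$. The boost expands neither displacement. Finally, the image hyperplane is null, with direction within $1/10$ of $\omega_\tau$.
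\end{itemize}

By (b) and transversality, a pair $(\tau,p)$ contributes to $V_s$ at only $O(1)$ points within unit distance of a given translate of $\Cone_\blue$. By (a), it does so only if $p$ lies within $O(1)$ of another translate, depending on $\tau$. Thus \eqref{flux} and \eqref{bessel} give
\begin{equation}\label{Vflux}
X(V_s)\lesssim\Gamma_\blue(V_s)\lesssim1.
\end{equation}
The proofs of \eqref{reduce} and \eqref{Vflux} do not use the separation of $\tau_1$ and $\tau_2$. Together with the case $R=1$ of \eqref{crude}, they therefore show that
\begin{equation}\label{diag}
\int w_*|\psi|^2\lesssim s_0^{n-1}\M(\psi).
\end{equation}

\begin{proposition}[A single angular scale]\label{single}
Put $\beta:=3/8$ if $n=2$, and $\beta:=1/2$ if $n\geq3$. For each power of two $N\geq2$ there are $O(N^{1+\eps}/s)$ tubes whose complement $Z$ obeys $[V_s1_Z]\lesssim N^{\eps-\beta}$.
\end{proposition}

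\begin{proof}
Write $\lessapprox$ for inequalities that hold up to a factor $O(N^\eps)$ for every $\eps>0$, uniformly in $s$. Fix a power of two $\rho\leq N$. Give each pair $(\tau,q)$ the mass $\mathcal E_\tau(q)$, and say that it is \emph{near} a blue line $\ell$ if $\dist(\Lambda_\tau q,\ell)\leq(n+2)\rho$. By (a), Lemma \ref{tri} and \eqref{bessel}, the pairs near any of $J\leq2N^2$ given blue lines have total mass $\lessapprox J^{1/2}$.

Choose blue lines $\ell_1,\ell_2,\dots$ successively, removing at each step the remaining pairs near the chosen line. Make each choice so that the mass removed is at least half the supremum over all blue lines. These suprema do not increase, so the supremum at step $J$ is $\lessapprox J^{-1/2}$. For a power of two $J<N^2$, let $\mathcal Q_J$ consist of the pairs removed at steps $J,\dots,2J-1$. Let $\mathcal Q_{N^2}$ contain all other pairs. Then the pairs of $\mathcal Q_J$ near any one blue line have mass $\lessapprox J^{-1/2}$. For $J<N^2$, the total mass of $\mathcal Q_J$ is $\lessapprox J^{1/2}$.

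Apply Corollary \ref{cover} to every pair $(\tau,q)$. Let $V_{\rho,J,A}$ be the part of the sum \eqref{Vdef} in which $p$ belongs to the class $E_A$ of a pair $(\tau,q)\in\mathcal Q_J$. For each $\rho$, this splits $V_s$ into $O(\log^2N)$ weights. Facts (c) and (b) give respectively
\begin{gather}
H_\rho(V_{\rho,J,A})\lessapprox A^{-\frac{n-1}{n+1}}J^{-1/2},\label{Hb}\\
\|V_{\rho,J,A}\|_1\lessapprox s^{-1}A^{\frac2{n+1}}J^{1/2}\qquad(J<N^2).\notag
\end{gather}
For each $\rho$, $A$ and $J<N^2$, delete $N/s$ tubes according to \eqref{greedy}. Let $Z$ be the complement of all the deleted tubes. Then
\begin{equation}\label{Xb}
X(V_{\rho,J,A}1_Z)\lessapprox A^{\frac2{n+1}}J^{1/2}N^{-1}.
\end{equation}
This also holds for $J=N^2$, by \eqref{Vflux}.

When $\rho=1$ we have $A=1$. Moreover $X\lesssim H_1$, since a tube meets a strip in $O(1)$ lattice points. Taking the geometric mean of \eqref{Hb} and \eqref{Xb} and summing over $J$ gives
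\begin{equation}\label{Xall}
X(V_s1_Z)\lessapprox N^{-1/2}.
\end{equation}

Now let $\rho$ be arbitrary. If $n\geq3$, the product of \eqref{Hb} and \eqref{Xb} is $\lessapprox N^{-1}$. If $n=2$, the geometric mean of \eqref{Xb} and \eqref{Xall} gives $X(V_{\rho,J,A}1_Z)\lessapprox A^{1/3}J^{1/4}N^{-3/4}$. In both cases,
$$X(V_{\rho,J,A}1_Z)\,H_\rho(V_{\rho,J,A}1_Z)\lessapprox N^{-2\beta}.$$
The claim follows from Proposition \ref{key} with $R=N$, together with \eqref{Vflux} and \eqref{Xall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii)]
The lower bounds are \eqref{knapp}. Fix $\gamma>1/\beta$ and take $\eps$ small. At each scale $s$, apply Proposition \ref{single} with $N\sim(s/s_0)^{(n-1)\gamma}$, obtaining a set $Z_s$. The cubes $s^{-1}Q_z$ with $z\notin Z_s$, taken over all $s$, can be covered by
\begin{equation}\label{total}
O\Big(\sum_ss^{-n-1}(s/s_0)^{(n-1)\gamma(1+\eps)}\Big)
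\end{equation}
tubes. On their complement $\Omega$, the estimates \eqref{whitney}, \eqref{reduce} and \eqref{diag} give
$$\int_\Omega|\phi\psi|^2\lesssim s_0^{n-1}\sum_s(s/s_0)^{(n-1)(1-\gamma\beta+\gamma\eps)}\M(\psi)\lesssim s_0^{n-1}\M(\psi).$$
Choose $s_0^{n-1}$ comparable to a small multiple of $\delta^2$. If $n=2$, take $8/3<\gamma<3$. The geometric series \eqref{total} is then dominated by the term $s=s_0$, and is $O(s_0^{-3})=O(\delta^{-6})$. If $n\geq3$, the series is dominated by $s\sim1$ and is $O(\delta^{-2\gamma(1+\eps)})$, where $\gamma$ may be arbitrarily close to $2$.
\end{proof}

\section{A counterexample in high dimensions}\label{counter}

Theorem \ref{high} rests on a solution of the Schr\"odinger equation which spends nearly the maximal amount of time in a set that straight lines almost avoid.

\begin{proposition}[Concentration away from lines]\label{avoid}
For every $\eps>0$ there is a dimension $m$ such that, for arbitrarily large $r$, there are a random function
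$$u(t,x)=\sum_yc_y\,e(x\cdot\xi_y+t|\xi_y|^2)$$
on $\R^{1+m}$ and a random set $E\subset[-2r,2r]\times\R^m$ with the following properties.
\begin{itemize}
\item[(i)] The $\xi_y$ are deterministic, with $|\xi_y|\leq1/100$. The $c_y$ are absolutely summable, orthogonal random variables with $\sum_y\Ex|c_y|^2\lesssim1$.
\item[(ii)] For every $x$ one has $\Ex\int1_E(t,x)|u(t,x)|^2\,dt\gtrsim r^{1-\eps}$.
\item[(iii)] If $x_0\in\R^m$ and $|v|\leq10$, then the times $t$ of the points of $E$ with $|x-x_0-tv|\leq10$ lie in $O(r^\eps)$ unit intervals.
\end{itemize}
The implied constants are independent of $r$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{high}, assuming Proposition \ref{avoid}]
Let $\eps$ be small and $n\geq m+2$. Put $r':=r^{1+2\eps}$ and $x'':=(x_3,\dots,x_{m+2})$. Let $B\subset\R^n$ be the centred box with sides $r'$ in the first $m+2$ coordinates and $(r')^{1/2}$ in the others. Let $\chi$ be a real Schwartz function with $\|\chi\|_2=1$, with $\chi\gtrsim|B|^{-1/2}$ on $B$, and with Fourier support in the dual box. Define
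\begin{align*}
\phi_0(t,x)&:=e\big(\tfrac32(x_1+t)\big)\,u\big(\tfrac{t-x_2}3,x''\big)\chi(x),\\
\psi_0(t,x)&:=e\big(\tfrac32(x_1-t)\big)\,\overline{u\big(\tfrac{t-x_2}3,x''\big)}\chi(x).
\end{align*}
Let $\phi$ and $\psi$ be the red and blue waves that agree with $\phi_0$ and $\psi_0$ at time zero. They have frequency $1$ and equal masses, and $\Ex\M(\phi)\lesssim1$.

With $\sigma=|\xi_y|^2/3$ we have $(\frac32+\sigma)^2=\frac94+\sigma^2+|\xi_y|^2$. Thus, without the factor $\chi$, every mode of $\phi_0$ and $\psi_0$ solves the wave equation. Adding a frequency of $\chi$ changes $|\xi|$ by $O(1/r')$. By (i) and Plancherel,
$$\Ex\int_{|t|\leq r}\int_{\R^n}\big(|\phi-\phi_0|^2+|\psi-\psi_0|^2\big)\lesssim r(r/r')^2=r^{1-4\eps}.$$
Let $E'$ be the set of $(t,x)\in[-r,r]\times B$ with $(\frac{t-x_2}3,x'')\in E$. Integrating first in $x_2$ and using (ii), we get
$$\Ex\int_{E'}|\phi_0|^2\gtrsim r^{2-\eps}/r'=r^{1-3\eps}.$$
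Since $|\phi_0|=|\psi_0|$, we have $|\phi\psi|\geq\frac14|\phi_0|^2-|\phi-\phi_0|^2-|\psi-\psi_0|^2$ pointwise. Hence some realisation, normalised so that $\M(\phi)=\M(\psi)=1$, obeys
$$\int_{E'}|\phi\psi|\gtrsim r^{1-3\eps}.$$
Also $|E'|\lesssim(r')^{(n+m+4)/2}$. The coordinate $t-x_2$ increases at a rate comparable to $1$ along any blue line, so (iii) gives $|E'\cap T|\lesssim r^\eps$ for every tube $T$.

Let $\kappa>\kappa_n$, so that $\kappa>2$. For $i\geq1$, let $\Omega_i$ be the complement of $O(2^{i\kappa})$ tubes on which \eqref{goal} holds with $\delta=2^{-i}$. Let $\Omega_0:=\R^{1+n}$, where \eqref{l2} applies. Cover $E'$ by $\Omega_I$ and the sets $\Omega_{i-1}\setminus\Omega_i$ for $1\leq i\leq I$. Cauchy--Schwarz gives
$$r^{1-3\eps}\lesssim2^{-I}|E'|^{1/2}+\sum_{i=1}^I2^{-i}(2^{i\kappa}r^\eps)^{1/2}.$$
Taking $2^I\sim(r')^{(n+m+4)/4}$ and letting $r\to\infty$, we find
$$\kappa_n-2\geq\frac{8(1-4\eps)}{(1+2\eps)(n+m+4)}.$$
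As $m$ depends only on $\eps$, this gives $\liminf n(\kappa_n-2)\geq8$. The matching upper bound is Theorem \ref{main}(iii).
\end{proof}

\subsection{The initial example}

By a \emph{state} on $\R^m$ we mean a function $\int f(\xi)e(x\cdot\xi+t|\xi|^2)\,d\xi$, with $f$ Schwartz and $\|f\|_2=1$. The next lemma exploits the fact that the fourth moment of a state need not evolve like that of a cloud of free particles. This reflects the failure of positivity of the Wigner distribution, whose relation to weighted estimates is discussed in \cite{bkno}.

\begin{lemma}[Avoiding subspaces]\label{seed}
Let $j\geq1$, $C_j:=4\cdot7^j+1$ and $\tau>0$. There are a state $u_0$ on some $\R^{m_0}$ and a compact set $S\subset[-1,1]\times\R^{m_0}$, with slices $S_t$, such that $\int_{S_t}|u_0(t)|^2\geq0.9$ for $|t|\leq1$, and such that no linear subspace of dimension at most $j$ meets $S_t$ for $C_j$ pairwise $\tau$-separated values of $t$.
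\end{lemma}

\begin{proof}
Consider a state $u$ on $\R$ with $f$ real, and put $\theta=4\pi t$. By Plancherel, its fourth moment $P(t):=\int x^4|u(t,x)|^2\,dx$ satisfies
$$(2\pi)^4P(t)=\int(f''-\theta^2\xi^2f)^2+\theta^2\int(2\xi f'+f)^2.$$
After integration by parts, the coefficient of $\theta^2$ is $6\int\xi^2(f')^2-3$. Take $f(\xi)=\xi^{-1/2}g(\log\xi)1_{\xi>0}$, where $g\in C_c^\infty$ is real, $\|g\|_2=1$ and $\|g'\|_2<1/2$. Then $\int\xi^2(f')^2=\frac14+\|g'\|_2^2<\frac12$. So $P$ is a quartic polynomial whose $t^2$ coefficient is negative. It follows that
\begin{equation}\label{notsum}
P\text{ is not a sum of fourth powers of real polynomials,}
\end{equation}
because such polynomials would have degree at most one.

By scaling and time translation, each polynomial $h^2P((t-t_0)/h)$, with $t_0$ and $h>0$ rational, is the fourth moment of a state. Enumerate these polynomials as $P_1,P_2,\dots$. Given an integer $B$, let $u_0$ be the tensor product of $m_1$ copies of each of the first $B$ states, in variables $x_{b,l}$. Put
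$$S_t:=\Big\{x:\Big|\frac1{m_1}\sum_{l=1}^{m_1}x_{b,l}^4-P_b(t)\Big|\leq\frac1B\text{ for all }b\leq B\Big\}.$$
By Chebyshev's inequality, the mass condition holds once $m_1$ is large in terms of $B$. We claim that the subspace condition holds for some $B$.

Suppose not. For every $B$ there are then $\tau$-separated times $t_i$ and points $x^{(i)}\in S_{t_i}$, for $1\leq i\leq C_j$, which form the rows of a matrix of rank at most $j$. Choosing an orthonormal basis of a $j$-dimensional space containing its columns, we can write
$$x^{(i)}_{b,l}=v_i\cdot Z_{b,l},\qquad\text{where }\sum_i(v_i\cdot Z)^2=|Z|^2\text{ for all }Z\in\R^j.$$
The quartic form $F_b(v):=m_1^{-1}\sum_l(v\cdot Z_{b,l})^4$ obeys $|F_b(v_i)-P_b(t_i)|\leq1/B$. By Carath\'eodory's theorem it is a sum of $j^4$ fourth powers of linear forms. By the displayed identity, these linear forms are bounded uniformly in $B$ for each fixed $b$. Pass to a diagonal subsequence as $B\to\infty$. We obtain distinct times $t_i$, points $v_i\in\R^j$, and sums $F_b$ of $j^4$ fourth powers of linear forms, with $F_b(v_i)=P_b(t_i)$ for all $b$ and $i$.

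The set $\{(t,v)\in\R^{1+j}:F_b(v)=P_b(t)\text{ for all }b\}$ is cut out by polynomials of degree at most four. By Milnor's theorem \cite{milnor}, such a set has at most $4\cdot7^j$ connected components. Two of the points $(t_i,v_i)$ therefore share a component, so the projection of the set to the $t$ axis contains an interval. A semialgebraic surjection has a semialgebraic section, and semialgebraic functions of one variable are piecewise analytic \cite{bcr}. Thus there is an analytic curve $v(t)$ on an open interval with $F_b(v(t))=P_b(t)$ for all $b$.

Fix a rational $t_0$ in this interval. The span of the components of $v(t)$ has a basis of functions $g_i(t)=(t-t_0)^{\nu_i}(1+O(t-t_0))$ with distinct integers $\nu_i\geq0$. For each small rational $h>0$ we then have an identity
$$P(x)=\sum_{l=1}^{j^4}\Big(\sum_i\alpha_{l,i}(h)\,h^{-\nu_i}g_i(t_0+hx)\Big)^4\qquad(|x|\leq1).$$
As $h\to0$, the functions $h^{-\nu_i}g_i(t_0+hx)$ converge uniformly to the independent functions $x^{\nu_i}$. Hence the coefficients $\alpha_{l,i}(h)$ stay bounded, and a subsequential limit contradicts \eqref{notsum}.
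\end{proof}

\subsection{Amplification}

We use the existence of an infinite totally real $2$-class field tower \cite{martinet}. Refined into quadratic steps, it provides a constant $\Delta$ and totally real fields $K_1\subset K_2\subset\dots$ with $[K_{i+1}:K_i]=2$, each having discriminant at most $\Delta^{[K_i:\mathbf Q]}$.

\begin{proof}[Proof of Proposition \ref{avoid}]
Choose an integer $j\geq6/\eps$, and then a number $\lambda\geq\max(C_j,100j^2\Delta^3)$. Apply Lemma \ref{seed} with $2\tau=\lambda^{-j}$. Let $m>m_0$ be a sufficiently large power of two. Take fields $K\subset K'$ in the tower with $[K':K]=m$, and set
$$d:=[K:\mathbf Q],\qquad r:=\lambda^{jd/2}.$$
We let $d\to\infty$, and allow constants to depend on all the other parameters.

\emph{Step 1: the lattices.} Embed $K$ in $\R^d$ by its real embeddings. Embed $K'$ in $(\R^m)^d$, grouping its embeddings according to their restrictions to $K$. Multiplication by $a=(a_i)\in K$ then acts on the $i$-th block as the scalar $a_i$. Let $\mathcal L$ be the lattice dual to $\lambda^{-1}\mathcal O_{K'}$. It is $\lambda$ times the inverse different of $K'$, and so is an $\mathcal O_K$-module. Nonzero elements of the inverse different have norm at least $\Delta^{-md}$ in absolute value. The inequality of arithmetic and geometric means therefore gives
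\begin{equation}\label{gap}
\prod_{i=1}^d|\gamma_i|\geq D^d\quad(0\neq\gamma\in\mathcal L),\qquad D:=\lambda\sqrt m/\Delta\geq100\sqrt m.
\end{equation}
Also, $\mathcal O_K$ has covolume at most $\Delta^{d/2}$. Averaging over translates of a box and taking differences, we get
\begin{equation}\label{many}
\#\{a\in\mathcal O_K:|a_i|\leq B_i\text{ for all }i\}\geq\Delta^{-d/2}\prod_iB_i.
\end{equation}

\emph{Step 2: a product state.} Let $u_2$ be the state on $\R^{m_0}\times\R^{m-m_0}$ obtained by tensoring $u_0$ with copies of the Gaussian state with $f(\xi)=2^{1/4}e^{-\pi\xi^2}$. For $|t|\leq1$, each Gaussian coordinate has variance at most $5/(4\pi)<1/2$. Thus, for large $m$, the set
$$S'_t:=(S_t\times\R^{m-m_0})\cap\{|x|\leq\sqrt m\}$$
carries mass at least $0.8$. Furthermore, for $y=(y',y'')$,
$$G(y):=\sup_{|t|\leq1}\int|u_2(t,x+y)u_2(t,x)|\,dx\leq G_0(y')e^{-|y''|^2/4},$$
where $G_0\leq1$ is rapidly decreasing and independent of $m$.

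Tile $\R^{m_0}$ by cubes of diameter $\sqrt m$, one of them centred at the origin. Divide $\R^{m-m_0}$ into the ball $|y''|<4\sqrt m$ and the shells $k\leq|y''|/\sqrt m<k+1$ for $k\geq4$. Split the $k$-th shell into at most $(2k+3)^m$ sets of diameter at most $2\sqrt m$. Taking products gives a partition of $\R^m$ into sets $Y$ of diameter less than $D$. For large $m$,
\begin{equation}\label{wiener}
\sum_Y\sup_{y\in Y}G(y)|y|/D\leq1/4,
\end{equation}
since the central set contributes at most $1/20$, and the total contribution of the others tends to zero as $m\to\infty$. We now fix $m$.

Let $u_1$ be a state on $\R^m$ with frequencies $|\xi|\leq1/100$. Let $B_*$ be a ball carrying at least $0.8$ of its mass for all $|t|\leq1$. For $\mathbf t\in\R^d$ and $\mathbf x\in(\R^m)^d$ put
$$U(\mathbf t,\mathbf x):=u_1(t_1,x_1)\prod_{i=2}^du_2(t_i,x_i).$$
For $\mathbf t\in[-1,1]^d$ put $\mathbf S_{\mathbf t}:=B_*\times S'_{t_2}\times\dots\times S'_{t_d}$. By \eqref{gap}, each product $Y_1\times\dots\times Y_d$ contains at most one point of $\mathcal L$. Inserting the factor $\prod_i(|\gamma_i|/D)\geq1$ and using \eqref{wiener} for $i\geq2$, we obtain
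\begin{equation}\label{overlap}
\sum_{0\neq\gamma\in\mathcal L}\int|U(\mathbf t,\mathbf x+\gamma)U(\mathbf t,\mathbf x)|\,d\mathbf x\lesssim4^{-d}\qquad(\mathbf t\in[-1,1]^d).
\end{equation}
The factor $i=1$ contributes only a constant, as $u_1$ is Schwartz.

\emph{Step 3: periodisation.} Let $\mathbf T:=\R^{md}/\mathcal L$, with Lebesgue measure, and let $\sharp$ denote periodisation over $\mathcal L$. For $\mathbf t\in[-1,1]^d$, \eqref{overlap} shows that $U^\sharp$ and $(1_{\mathbf S_{\mathbf t}}U)^\sharp$ have norm $O(1)$ in $L^2(\mathbf T)$, and that their inner product has size $\gtrsim0.8^d$. Hence
\begin{equation}\label{mass}
\int_{(\mathbf S_{\mathbf t}+\mathcal L)/\mathcal L}|U^\sharp(\mathbf t,\mathbf x)|^2\,d\mathbf x\gtrsim2^{-d}.
\end{equation}
By Poisson summation, $U^\sharp$ is an absolutely convergent combination of the modes $e(y\cdot\mathbf x+\sum_it_i|y_i|^2)$, with $y\in\lambda^{-1}\mathcal O_{K'}$ and $|y_1|\leq1/100$. It is periodic in $\mathbf t$ under each $a\in\lambda^2\mathcal O_K$, because $\sum_ia_i|y_i|^2$ is the trace of an algebraic integer.

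Choose $\zeta\in\mathbf T$ uniformly at random, and set
$$u(t,x):=|\mathbf T|^{1/2}U^\sharp\big((t,0,\dots,0),\ \zeta+(x,0,\dots,0)\big).$$
Property (i) follows from Parseval's identity. Fix a representative of $\zeta$. Call $(a,\gamma)\in\lambda^2\mathcal O_K\times\mathcal L$ \emph{admissible} if $|a_1|\leq r$, and if $|a_i|\leq1$ and $\zeta_i+\gamma_i\in S'_{a_i}$ for all $i\geq2$. Define
$$E:=\bigcup_{(a,\gamma)\text{ admissible}}[-a_1-1,-a_1+1]\times(B_*-\zeta_1-\gamma_1).$$
By \eqref{many}, at least $r\lambda^{-2d}\Delta^{-d/2}$ elements $a\in\lambda^2\mathcal O_K$ obey the size conditions above. Their time intervals are disjoint, since $\prod_i|a_i-a_i'|\geq\lambda^{2d}$ for $a\neq a'$. For $t$ in any of these intervals, periodicity and \eqref{mass} give $\Ex\,1_E(t,x)|u(t,x)|^2\gtrsim2^{-d}$. The quantity in (ii) is thus $\gtrsim r\lambda^{-3d}\geq r^{1-\eps}$.

\emph{Step 4: lines.} Fix $x_0,v$ as in (iii), and consider the admissible pairs whose piece of $E$ meets $\{|x-x_0-tv|\leq10\}$. Any difference $(a,\gamma)$ of two such pairs obeys
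$$|a_1|\leq2r,\qquad|\gamma_1-a_1v|\lesssim1,\qquad|\gamma_i|\leq2\sqrt m\quad(i\geq2).$$
Suppose that there were $j$ differences $(a^{(l)},\gamma^{(l)})$ with the $\gamma^{(l)}$ linearly independent over $K$. Put $B:=\lambda/(8j\Delta)$. By \eqref{many}, there are at least $(B\Delta^{-1/2})^{jd}\geq(5/4)^{jd}r$ tuples $(\beta^{(l)})\in\mathcal O_K^j$ with all conjugates bounded by $B$. The corresponding sums $\sum_l\beta^{(l)}_1a^{(l)}_1$ are $O(r)$, so for large $d$ two of them differ by at most $1$. Let $(\beta^{(l)})$ now be the difference of these two tuples. Then $\gamma:=\sum_l\beta^{(l)}\gamma^{(l)}$ is a nonzero element of $\mathcal L$ with
$$|\gamma_1|\lesssim1,\qquad|\gamma_i|\leq4jB\sqrt m=D/2\quad(i\geq2).$$
This contradicts \eqref{gap} for large $d$.

The differences $\gamma$ therefore span a space of dimension at most $j-1$ over $K$. So for each $i\geq2$, the points $\zeta_i+\gamma_i$ arising from our admissible pairs lie in a real linear subspace of dimension at most $j$. Projecting to $\R^{m_0}$ and applying Lemma \ref{seed}, we find that the $a_i$ lie in $C_j$ intervals of length $2\tau=\lambda^{-j}$. Two distinct values of $a$ cannot share all these intervals, since otherwise
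$$\lambda^{2d}\leq\prod_i|a_i-a_i'|\leq2r\lambda^{-j(d-1)}<1.$$
Hence at most $C_j^d\leq\lambda^d\leq r^\eps$ values of $a$ occur. This proves (iii), and completes the proofs of Proposition \ref{avoid} and Theorem \ref{high}.
\end{proof}

\end{document}
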